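# Distributed Bandit Online Convex Optimization with Coupled Constraints: Square-Root Regret and Polylogarithmic Violation

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper studies a network of learners facing an adaptive adversary who selects convex local losses and convex local constraint functions, the latter coupled through their sum. Each learner observes her functions at one point per round. For this problem, Yi et al. obtained $\mathcal O(T^{\theta_1})$ static regret and $\mathcal O(T^{7/4-\theta_1})$ constraint violation, with $\theta_1\in(3/4,5/6]$. We give a distributed algorithm that, with probability $1-\delta$, has $\mathcal O(\sqrt T\log^{5/2}(T/\delta))$ static regret and $\mathcal O(\log^4(T/\delta))$ constraint violation. Slater's condition is not assumed, and feasible rounds do not offset infeasible ones. To our knowledge, the best earlier violation bounds at this level of regret were polynomial in $T$, even for one learner with full information. We also prove that in dimension at least two, every algorithm with regret $T^{1-c}$ must violate the constraints by a positive power of $\log T$. Both of our bounds are therefore optimal up to powers of $\log T$. The method also improves the dynamic regret bound of Yi et al., and a variant that exchanges only dual variables and a time stamp makes both regret and violation $\tilde{\mathcal O}(\sqrt T)$.

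*Index Terms*—Bandit convex optimization, cumulative constraint violation, distributed optimization, one-point feedback, time-varying constraints

## I. Introduction

In online convex optimization, a learner picks a point of a convex set and an adversary picks a convex loss. After $T$ rounds, the learner's total loss is compared with that of a benchmark, and the difference is called regret. Against the best fixed point, the optimal regret is of order $\sqrt T$ [2]. In the bandit version, the learner is told only the loss of the point she played.

With one sample per round, gradient estimation gives $\mathcal O(T^{3/4})$ regret [3]. The rate $\tilde{\mathcal O}(\sqrt T)$ was reached by an ellipsoid method in [4], by a polynomial-time kernel method in [5], and by an online Newton method in [6]. Its dependence on the dimension $d$ was recently reduced to $d^{3/2}$ [7], [8]. For benchmarks of path length $V$, the authors of [9] obtained the rate $T^{2/3}V^{1/3}$. None of these works has unknown constraints.

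Long-term constraints were introduced in [10]. For adversarial constraints and full information, the authors of [11] obtained $\mathcal O(\sqrt T)$ regret with $\mathcal O(\sqrt T\log T)$ cumulative violation. The violation was then lowered to $\mathcal O(\sqrt T)$ in any fixed dimension [12] and to $\mathcal O(T^{1/3})$ in the plane [13]. The algorithm behind these two results cannot do better than $T^{(d-1)/(2d)}$ [14]. The authors of [15] obtained $\tilde{\mathcal O}(T^{1-\kappa})$ violation at the price of $\tilde{\mathcal O}(\sqrt T+T^{\kappa})$ regret. With bandit feedback on the losses, both quantities were bounded by $\tilde{\mathcal O}(T^{3/4})$ in [16]. If the constraint values are observed with noise, they cannot both be polynomially sublinear [17].

The distributed problem with coupled constraints and one-point feedback was posed in [1]. Its main theorem gives $\mathcal O(T^{\theta_1})$ static regret and $\mathcal O(T^{7/4-\theta_1})$ violation, so the violation bound is never below $T^{11/12}$. For a related model with a common decision variable, the authors of [18] obtained $\mathcal O(T^{3/4+\kappa})$ regret and $\mathcal O(T^{1-\kappa/2})$ violation, with $\kappa\in(0,1/4)$. Bounds of order $\sqrt T$ for nonseparable coupling were given in [19], using larger messages.

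This paper returns to the problem of [1] and makes three contributions.

First, we show that one-point feedback allows $\tilde{\mathcal O}(\sqrt T)$ static regret together with polylogarithmic cumulative violation. The bounds hold with high probability against an adaptive adversary, and they do not require knowing $T$. The proof rests on a bandit routine whose regret is controlled by the squares of the values it observes. For moving benchmarks, the same algorithm matches the rate of [9] and improves both exponents in the main theorem of [1], for every parameter choice allowed there.

Second, we treat the more restrictive communication pattern of [1]. Our first algorithm uses common random draws and messages of length $\mathcal O(\log T)$. Our second exchanges only a dual variable and one integer, and has $\tilde{\mathcal O}(\sqrt T)$ regret and $\tilde{\mathcal O}(\sqrt T)$ violation in the metric of [1].

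Third, we show that bounded violation is impossible in dimension at least two, even with full information.

Sections II and III contain the tools and the model. The two algorithms are presented in Sections IV and V, and the lower bound in Section VI. Section VII lists open questions. All proofs are in the Appendix.

**Notations**: $[n]=\{1,\dots,n\}$. Vector inequalities and $[\cdot]_+$ act componentwise. $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ the Frobenius norm, and $\|\cdot\|_*$ the nuclear norm. For symmetric $H$, $|H|=(H^2)^{1/2}$. $\mathbb B^d$ and $\mathbb S^d$ are the unit ball and the unit sphere of $\mathbb R^d$. We write $\Lambda=\log(eT/\delta)$. The symbol $\mathcal O$ hides factors independent of $T$, $\delta$, and the tuning parameters, and $\tilde{\mathcal O}$ also hides powers of $\Lambda$.

## II. Preliminaries

### A. Graph Theory

In round $t$ the learners communicate over a directed graph $\mathcal G_t=([n],\mathcal E_t)$, where $(l,i)\in\mathcal E_t$ means that $i$ hears $l$. The mixing matrix $W_t$ is nonnegative, and $[W_t]_{il}>0$ exactly when $(l,i)\in\mathcal E_t$ or $l=i$.

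### B. Convex Extension

Our bandit routine may query points outside the decision set. As in [6], we handle this with the Minkowski functional. Let $\mathbb K$ be closed and convex with $r\mathbb B^d\subseteq\mathbb K\subseteq R\mathbb B^d$. Let $\varphi:\mathbb K\to[-F,F]$ be convex and $G$-Lipschitz. Define

$$\pi(x)=\min\{s\ge1: x\in s\mathbb K\},\qquad \bar\varphi(x)=\pi(x)\,\varphi\big(x/\pi(x)\big)+(F+GR)\big(\pi(x)-1\big).\tag{1}$$

One evaluation of $\varphi$, at the point $x/\pi(x)\in\mathbb K$, determines $\bar\varphi(x)$.

**Lemma 1.** *The function $\bar\varphi$ is convex on $\mathbb R^d$ and equals $\varphi$ on $\mathbb K$. For every $x$,*

$$\bar\varphi(x)\ge\varphi(x/\pi(x)),\qquad |\bar\varphi(x)|\le(2F+GR)\max\{1,\|x\|/r\}.$$

The proof is in Appendix B.

### C. Approximation from Below

Let $\xi$ be uniform on $\mathbb S^d$ with probability $1/2$ and uniform in $\mathbb B^d$ otherwise. We call such a vector a *draw*. Define

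$$\big(\hat a(\xi),\hat H(\xi),\hat b(\xi)\big)=\begin{cases}\big(2d\,\xi,\ 2d\,\xi\xi^\top,\ 2d\,\xi\big),&\|\xi\|=1,\\ \big(0,\ -2I,\ -2(d+2)\xi\big),&\|\xi\|<1,\end{cases}$$

$$\omega(\xi;u,\zeta)=1-\Big(1+\frac1{2d}\Big)\operatorname{tr}\hat H(\xi)+\langle\hat a(\xi),\zeta\rangle+\langle u,\hat H(\xi)\zeta-\hat b(\xi)\rangle .$$

**Lemma 2.** *If $\varphi:\mathbb R^d\to\mathbb R$ is convex, then $\varphi(\zeta)\ge\mathbf E[\varphi(\xi)\,\omega(\xi;u,\zeta)]$ for all $\zeta\in\mathbb R^d$ and $u\in\mathbb B^d$.*

The proof is in Appendix B.

Thus one function value gives unbiased estimates of a whole family of affine minorants of $\varphi$, indexed by $u$. Their maximum is a cone that lies below $\varphi$ on all of $\mathbb R^d$. The term $\hat a$ is the gradient estimator of [3], and $\hat H$ plays the role of the Hessian estimators in [6], [20].

## III. Problem Formulation

We use the model of [1]. Learner $i\in[n]$ has a decision set $\mathbb X_i\subset\mathbb R^{p_i}$. Let $\mathbb X=\prod_i\mathbb X_i$ and $p=\sum_ip_i$.

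In round $t$ the adversary selects $f_{i,t}:\mathbb X_i\to\mathbb R$ and $g_{i,t}:\mathbb X_i\to\mathbb R^m$. The selection may depend on the decisions of earlier rounds and on the adversary's own randomness. Each learner then plays $x_{i,t}\in\mathbb X_i$, observes only $f_{i,t}(x_{i,t})$ and $g_{i,t}(x_{i,t})$, and exchanges messages over $\mathcal G_t$. Write

$$f_t(x)=\sum_if_{i,t}(x_i),\qquad g_t(x)=\sum_ig_{i,t}(x_i).$$

A comparator $\boldsymbol y_T=(y_1,\dots,y_T)$ in $\mathbb X$ is *feasible* if $g_t(y_t)\le0$ for all $t$, and *static* if it is constant. It may be chosen in hindsight. Define

$$\operatorname{Reg}(\boldsymbol x_T,\boldsymbol y_T)=\sum_{t=1}^T\big(f_t(x_t)-f_t(y_t)\big),\qquad V(\boldsymbol y_T)=\sum_{t=1}^{T-1}\sum_{i=1}^n\|y_{i,t+1}-y_{i,t}\|,$$

$$\operatorname{CV}_T=\sum_{t=1}^T\big\|[g_t(x_t)]_+\big\|\ \ge\ \Big\|\Big[\sum_{t=1}^Tg_t(x_t)\Big]_+\Big\|.\tag{2}$$

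The right side of (2) is the violation measure of [1]. The cumulative violation $\operatorname{CV}_T$ is stricter, because slack in one round cannot repair an excess in another. As in [1], a feasible static comparator is assumed to exist.

**Assumption 1.** *The matrices $W_t$ are fixed in advance and doubly stochastic, and their positive entries are at least $w\in(0,1)$. The union of any $\iota$ consecutive graphs is strongly connected.*

**Assumption 2.** *Each $\mathbb X_i$ is closed and convex with $r\mathbb B^{p_i}\subseteq\mathbb X_i\subseteq R\mathbb B^{p_i}$. Each $f_{i,t}$ and each component of $g_{i,t}$ is convex, $G$-Lipschitz, and bounded in absolute value by $F$.*

These are the assumptions of [1], without differentiability. The learners know the dimensions and the constants $n,w,\iota,r,R,F,G$.

Let $\pi_i$, $\bar f_{i,t}$, and $\bar g_{i,t}$ be given by (1) with $\mathbb K=\mathbb X_i$, applied componentwise. Set

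$$\bar R=\sqrt nR,\qquad \bar F=130(2F+GR)\bar R/r,\qquad M=\sqrt m\max\{2n\bar F,G\}.$$

By Lemma 1, all extended functions are bounded by $\bar F$ on the ball of radius $130\bar R$.

## IV. One-Point Bandit Feedback with Aggregated Values

### A. A Bandit Routine with a Data-Dependent Bound

Both distributed algorithms call the following single-learner routine.

> **Algorithm 1: Bandit Cone Routine**
>
> **Input:** dimension $d$ and $L\ge1$. Set $\beta=2^{30}d^4L$.
>
> **Initialize:** $N=dI$, $c=0$, and $(a,H,b,\sigma)=0$.
>
> **For** $t=1,2,\dots$:
>
> 1. Set $z_t=-512d^2a/\beta$. With a fresh draw $\xi_t$, query $v_t=c+N^{-1}(z_t+\xi_t)$ and receive $Y_t$.
> 2. Update
> $$a\leftarrow a+Y_t\hat a(\xi_t),\quad H\leftarrow H+Y_t\hat H(\xi_t),\quad b\leftarrow b+Y_t\big(\hat H(\xi_t)z_t+\hat b(\xi_t)\big),\quad \sigma\leftarrow\sigma+Y_t^2 .$$
> 3. If $\|a\|\ge\beta/(4d)$, or $\|H\|_*\ge3\beta$, or $\sigma\ge32\beta$, end the current *epoch* as follows. Take an orthogonal $U$ with $UH=|H|$ and compute
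> $$Q=\Big(1-\frac1{2d}\Big)I+\frac{|H|}\beta,\qquad P=(NQ^2N)^{1/2},\qquad \tilde c=c+\frac1\beta(QN)^{-1}Ub.$$
> Then set $c\leftarrow\arg\min_{c'\in\mathbb B^d}\|P(c'-\tilde c)\|$, $N\leftarrow P+\frac12I$, and $(a,H,b,\sigma)\leftarrow0$.

The routine maintains a cone $\beta\|N(y-c)\|$ that, up to an additive constant, lies below the learner's advantage over each point $y$. Every epoch costs $\mathcal O(\beta)$ and ends in one of three ways.

- A large accumulated gradient means that the moves $z_t$ have gained more than this cost.
- Large accumulated curvature doubles $\det N$, which cannot happen too often.
- Otherwise, the observed values were large, and the cost is charged to them.

Using negative regret to pay for an enlarged search region is an idea from [4]–[6].

**Lemma 3.** *(a) In Algorithm 1, $N\succeq dI$, $\|z_t\|\le128d$, and $\|v_t\|\le130$ at all times.*

*(b) Let $(\mathcal F_t)$ be a filtration. Let $\ell_t:\mathbb R^d\to\mathbb R$ be convex and $\mathcal F_t$-measurable, with $|\ell_t|\le1$ on $\mathbb B^d$. Suppose that $\xi_t$ is independent of $\mathcal F_t$, that $(\xi_t,Y_t)$ is $\mathcal F_{t+1}$-measurable, that $|Y_t|\le1$, and that $|Y_t-\ell_t(v_t)|\le1/T$. Then, with probability at least $1-3Te^{-L}$, for all $s\le T$ and $y\in\mathbb B^d$,*

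$$\sum_{t=1}^s\big(Y_t-\ell_t(y)\big)\le A_d+\frac12\sum_{t=1}^sY_t^2,\qquad A_d=10\beta d\log_2(10T).\tag{3}$$

The proof is in Appendix C. From now on, $L=\log(3nT^2/\delta)$ and $A=A_p=\mathcal O(p^5\Lambda^2)$.

### B. Distributed Algorithm

All learners run identical copies of Algorithm 1 in $\mathbb R^p$, with common draws $\xi_t$. Learner $i$ uses only the block $v_{i,t}\in\mathbb R^{p_i}$ of the query $v_t$. The copies need approximate values, at $\bar Rv_t$, of the convex functions

$$\phi_t(x)=\frac1M\sum_i\bar f_{i,t}(x_i),\qquad h_t(x)=\frac1M\Big\|\Big[\sum_i\bar g_{i,t}(x_i)\Big]_+\Big\|.$$

These values are obtained by the following *aggregation*, which takes fewer than

$$D=\iota\Big(n+\big\lceil2+4n^2w^{-1}\log(nT)\big\rceil\Big)$$

rounds. Learner $i$ starts from the vector $n\big(\bar f_{i,t}(\bar Rv_{i,t}),\bar g_{i,t}(\bar Rv_{i,t})\big)$. For $D-n\iota$ rounds, the learners average their vectors with the weights $W_t,W_{t+1},\dots$. For the next $(n-1)\iota$ rounds, each learner takes the componentwise maximum of her own vector and those she hears. All learners then hold the same vector $(\hat f_t,\hat g_t)$, and they set

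$$\hat\phi_t=\hat f_t/M,\qquad \hat h_t=\|[\hat g_t]_+\|/M.$$

The delay is absorbed by running $D$ interleaved *threads*, as in [21]. Round $t$ belongs to thread $t\bmod D$. Given an integer $S\ge1$ and a path-length budget $\bar V\ge0$, set

$$K=\lceil T/D\rceil,\quad \tau=\lceil K/S\rceil,\quad B=SA+\tau\bar V,\quad \eta=\sqrt{SA/K},\quad \eta_j=\min\{\eta,2^{-j}\}.$$

The horizon is cut into at most $S$ *blocks* of $\tau D$ consecutive rounds. For static comparators we take $S=1$ and $\bar V=0$.

> **Algorithm 2: Distributed Bandit Learning with Aggregated Values**
>
> **Initialize:** each thread has a *stage* index $j=0$, a counter $Z=0$, and a copy of Algorithm 1 with $d=p$.
>
> **For** $t=1,\dots,T$, each learner $i$ acts on thread $t\bmod D$:
>
> 1. If $t>D$, give the copy the feedback $\eta_j(\hat\phi_{t-D}+2^j\hat h_{t-D})$ and add $\hat h_{t-D}$ to $Z$. If now $Z\ge6B$, set $j\leftarrow j+1$ and $Z\leftarrow0$, and restart the copy.
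> 2. If $t$ is the thread's first round in a block, restart the copy.
> 3. Obtain $v_t$ from the copy and play $x_{i,t}=\bar Rv_{i,t}/\pi_i(\bar Rv_{i,t})$.
> 4. Observe $f_{i,t}(x_{i,t})$ and $g_{i,t}(x_{i,t})$, start the aggregation for round $t$, and advance every pending aggregation by one step.

The intuition is as follows. Since $h_t$ is nonnegative and vanishes at feasible points, its contribution to the squares in (3) is absorbed by its contribution to the left side. A stage that accumulates violation $6B$ must then have ended with negative regret, and this gain pays for doubling the multiplier $2^j$. Regret cannot be more negative than $-\mathcal O(T)$, so there are only $\mathcal O(\log T)$ stages.

Exponentially growing multipliers come from [11], and small-loss bounds were applied to constraints in [15]. The difference here is that the squared loss values and the squared constraint values are charged separately.

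### C. Regret and Constraint Violation Bounds

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $J_T=\log_2(7T^2)$. With probability at least $1-\delta$, Algorithm 2 satisfies the following for every $s\in[T]$ and every feasible $\boldsymbol y_s$ with $V(\boldsymbol y_s)\le\bar V$:*

$$\operatorname{Reg}(\boldsymbol x_s,\boldsymbol y_s)\le MD\big((J_T+2)\sqrt{SAK}+2B\big)+M,\tag{4}$$

$$\operatorname{CV}_s\le7MDB(J_T+1)+M.\tag{5}$$

The proof is in Appendix D, together with the proofs of the next two corollaries.

**Corollary 1.** *Take $S=1$ and $\bar V=0$. With probability at least $1-\delta$, for every feasible static comparator,*

$$\operatorname{Reg}(\boldsymbol x_T,\boldsymbol y_T)=\mathcal O\big(\sqrt T\,\Lambda^{5/2}\big),\qquad \operatorname{CV}_T=\mathcal O(\Lambda^4).$$

*If $T$ is unknown, restarting on periods of doubling length gives the same regret bound and $\operatorname{CV}_T=\mathcal O(\Lambda^5)$, simultaneously for all $T$.*

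**Remark 1.** Taking $\delta=1/T$ gives the same bounds in expectation. A learner with two-point or full-information feedback can ignore the extra data. Corollary 1 therefore also lowers the violation bounds of [11]–[13] and of the two-point algorithm in [1] to a power of $\log T$. The price is logarithmic factors in the regret and polynomial factors in $p$. As always with bandit feedback, our adversary does not see the current decision.

**Corollary 2.** *Let $S\in[T]$ and $\bar V\le T$. With probability at least $1-\delta$, for every feasible comparator with $V(\boldsymbol y_T)\le\bar V$,*

$$\operatorname{Reg}(\boldsymbol x_T,\boldsymbol y_T)=\tilde{\mathcal O}\big(\sqrt{ST}+T\bar V/S\big),\qquad \operatorname{CV}_T=\tilde{\mathcal O}\big(S+T\bar V/S\big).$$

*In particular, $S=\max\{1,\lceil T^{1/3}\bar V^{2/3}\rceil\}$ gives regret $\tilde{\mathcal O}(\sqrt T+T^{2/3}\bar V^{1/3})$ and violation $\tilde{\mathcal O}(1+T^{2/3}\bar V^{1/3})$.*

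**Remark 2.** Theorem 1 of [1] bounds the expected regret by

$$\mathcal O\big(T^{\max\{\theta_1,\,1-\theta_1+2\theta_3,\,1-\theta_3+\theta_2\}}+T^{\theta_1}V(\boldsymbol y_T)\big)$$

and the expected violation by $\mathcal O(T^{1-\theta_2/2})$, where $0<\theta_2<\theta_1/3$. This regret bound is trivial when $V(\boldsymbol y_T)\ge T^{1-\theta_1}$. With $\bar V=T^{1-\theta_1}$, Corollary 2 bounds both quantities by $\tilde{\mathcal O}(T^{1-\theta_1/3})$. Now

$$\tfrac13(1-\theta_1+2\theta_3)+\tfrac23(1-\theta_3+\theta_2)>1-\tfrac{\theta_1}3,\qquad 1-\tfrac{\theta_2}2>1-\tfrac{\theta_1}3 .$$

Hence both exponents are strictly improved for every admissible $(\theta_1,\theta_2,\theta_3)$. Unlike [1], Corollary 2 uses $T$ in its tuning.

**Remark 3.** The common draws need no outside source. Learner 1 can generate them and relay them $n\iota$ rounds ahead. This costs $n\iota$ idle initial rounds and adds $\mathcal O(1)$ to the bounds. Each message then has $\mathcal O((m+p)D)$ entries. The algorithm uses the local values only through their sums, but we claim no privacy guarantee.

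## V. One-Point Bandit Feedback with Dual Variables Only

### A. Distributed Algorithm

In this section the learners randomize independently and never transmit loss values. The dual update is a virtual queue [22], combined with consensus as in [1]. Let $\phi_{i,t}=\bar f_{i,t}/M$ and $\psi_{i,t}=\bar g_{i,t}/M$, and set

$$C=3n^2\iota/w,\qquad \eta'=\min\{1/2,\sqrt{A/T}\},\qquad B'=144nA/\eta'+\sqrt{48CT}+4C .$$

> **Algorithm 3: Distributed Bandit Learning with Dual Variables**
>
> At the start of stage $j=0,1,\dots$, learner $i$ sets $\tilde q_{i,t}=0$ and starts a fresh copy of Algorithm 1 with $d=p_i$. In each round $t$ of the stage:
>
> 1. Obtain $v_{i,t}$ from the copy and play $x_{i,t}=\bar Rv_{i,t}/\pi_i(\bar Rv_{i,t})$.
> 2. Give the copy the feedback $\ell_{i,t}(v_{i,t})$, where
> $$\ell_{i,t}(v)=\eta'\big(2^{-j}\phi_{i,t}(\bar Rv)+\tilde q_{i,t}^\top\psi_{i,t}(\bar Rv)/B'\big).$$
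> 3. Send $q_{i,t}=[\tilde q_{i,t}+\psi_{i,t}(\bar Rv_{i,t})]_+$ and set $\tilde q_{i,t+1}=\sum_l[W_t]_{il}q_{l,t}$.
>
> Let $t^*$ be the first round of the stage in which some $\|q_{i,t}\|\ge B'$. The stage ends after round $t^*+n\iota$.

Each learner forwards the earliest such round of which she has heard. All of them therefore know $t^*$ before the stage ends.

### B. Regret and Constraint Violation Bounds

**Theorem 2.** *Let Assumptions 1 and 2 hold. With probability at least $1-\delta$, Algorithm 3 satisfies the following for every $s\in[T]$ and every feasible static $\boldsymbol y_s$:*

$$\operatorname{Reg}(\boldsymbol x_s,\boldsymbol y_s)\le MB'/24,\qquad \Big\|\Big[\sum_{t=1}^sg_t(x_t)\Big]_+\Big\|\le2nMB'\log_2(2T+4).$$

*In particular, the regret is $\mathcal O(\sqrt T\Lambda)$ and the violation is $\mathcal O(\sqrt T\Lambda^2)$.*

The proof is in Appendix E. The restarts of Corollary 1 remove the need to know $T$ here as well.

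## VI. Lower Bound

Regret of order $\sqrt T$ is unavoidable even without constraints [2]. The next theorem shows that the violation in Corollary 1 cannot be reduced to a constant.

**Theorem 3.** *Let $n=m=1$, $F=G=1$, $\mathbb X=\mathbb B^p$ with $p\ge2$, and $c\in(0,1)$. There is $c'>0$ such that the following holds for all large $T$. Consider any randomized algorithm, which may know $T$ and may see both functions in full after each round. Suppose its expected regret is at most $T^{1-c}$ for every fixed sequence of functions and every feasible static comparator. Then there is a fixed sequence of differentiable functions, for which the origin is always feasible, such that*

$$\mathbf E\Big\|\Big[\sum_{t=1}^Tg_t(x_t)\Big]_+\Big\|\ge c'\Big(\frac{\log T}{\log\log T}\Big)^{\frac{p-1}{p+1}} .$$

The proof is in Appendix F.

**Remark 4.** For fixed $p\ge2$ and any regret target $T^{1-c}$ with $c\in(0,1/2)$, the optimal violation is thus $(\log T)^{\Theta(1)}$. This holds for both measures in (2) and for every kind of feedback from one-point to full information. The proof uses the nested spherical caps that appear in [14], where they bound the performance of one particular algorithm.

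## VII. Conclusions

One function value per learner and round suffices for $\tilde{\mathcal O}(\sqrt T)$ regret and polylogarithmic cumulative violation under adversarial coupled constraints. Neither bound can be improved by more than powers of $\log T$. We have not determined the exact powers, the best dependence on $p$, or the optimal violation against moving comparators. The numerical constants in Algorithm 1 are far too large for practical use, and we report no simulations.

## References

[1] X. Yi, X. Li, T. Yang, L. Xie, K. H. Johansson, and T. Chai, "Distributed bandit online convex optimization with time-varying coupled inequality constraints," arXiv:1912.03719, 2019.

[2] E. Hazan, "Introduction to online convex optimization," *Found. Trends Optim.*, 2016.

[3] A. Flaxman, A. Kalai, and H. B. McMahan, "Online convex optimization in the bandit setting: Gradient descent without a gradient," *SODA*, 2005.

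[4] E. Hazan and Y. Li, "An optimal algorithm for bandit convex optimization," arXiv:1603.04350, 2016.

[5] S. Bubeck, R. Eldan, and Y. T. Lee, "Kernel-based methods for bandit convex optimization," *J. ACM*, 2021.

[6] H. Fokkema, D. van der Hoeven, T. Lattimore, and J. Mayo, "Online Newton method for bandit convex optimisation," *COLT*, 2024.

[7] A. Bakhtiari, K. Jamieson, T. Lattimore, and L. Ratliff, "Adversarial bandit convex optimization with $d^{3/2}\sqrt n$ regret," arXiv:2611.33531, 2026.

[8] L. He and L. Zhang, "Efficient algorithms for bandit convex optimization on general convex bodies," arXiv:2612.04942, 2026.

[9] X. Liu, D. Baudry, J. Zimmert, P. Rebeschini, and A. Akhavan, "Non-stationary bandit convex optimization: A comprehensive study," arXiv:2506.02980, 2025.

[10] M. Mahdavi, R. Jin, and T. Yang, "Trading regret for efficiency: Online convex optimization with long term constraints," *JMLR*, 2012.

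[11] A. Sinha and R. Vaze, "Optimal algorithms for online convex optimization with adversarial constraints," *NeurIPS*, 2024.

[12] D. Sarkar and A. Sinha, "Improved guarantees for constrained online convex optimization via self-contraction," preprint, 2026.

[13] H. Balasundaram, K. K. Mahendran, and R. Vaze, "Breaking the $O(\sqrt T)$ cumulative constraint violation barrier while achieving $O(\sqrt T)$ static regret in constrained online convex optimization," arXiv:2603.20671, 2026.

[14] H. Balasundaram, K. K. Mahendran, and R. Vaze, "Lower bound on the cumulative constraint violation for the OGD+Projection algorithm for constrained online convex optimization," arXiv:2607.10808, 2026.

[15] A. Sinha and R. Vaze, "Beyond $\tilde O(\sqrt T)$ constraint violation for online convex optimization with adversarial constraints," preprint, 2025.

[16] Y. Wang, Y. Wan, and L. Zhang, "Revisiting projection-free online learning with time-varying constraints," *AAAI*, 2025.

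[17] V. Aggarwal, "Constrained online learning with noisy constraint values," arXiv:2609.06921, 2026.

[18] K. Zhang et al., "One-point sampling for distributed bandit convex optimization with time-varying constraints," arXiv:2504.16211, 2025.

[19] Z. Pan, H. Lei, F. Zuo, Z. Bian, and T. Li, "Distributed online convex optimization with nonseparable costs and constraints," arXiv:2602.10452, 2026.

[20] T. Lattimore and A. György, "A second-order method for stochastic bandit convex optimisation," *COLT*, 2023.

[21] M. Weinberger and E. Ordentlich, "On delayed prediction of individual sequences," *IEEE Trans. Inf. Theory*, 2002.

[22] M. J. Neely and H. Yu, "Online convex optimization with time-varying constraints," arXiv:1702.04783, 2017.

[23] A. Nedić, A. Olshevsky, A. Ozdaglar, and J. N. Tsitsiklis, "Distributed subgradient methods and quantization effects," *IEEE CDC*, 2008.

[24] I. Pinelis, "Optimum bounds for the distributions of martingales in Banach spaces," *Ann. Probab.*, 1994.

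## Appendix

### A. Useful Lemmas

Throughout, $\mathbf E_t=\mathbf E[\,\cdot\mid\mathcal F_t]$.

**Lemma 4** ([23]). *Under Assumption 1, with $\lambda=1-w/(4n^2)$, for all $t,k\ge1$ and $i,l\in[n]$,*

$$\big|[W_{t+k-1}\cdots W_t]_{il}-1/n\big|\le\lambda^{\lceil k/\iota\rceil-2}.$$

**Lemma 5.** *(a) Let $\Delta_t$ be martingale differences in a Euclidean space, with $\|\Delta_t\|\le\mu$ and $\sum_t\mathbf E_t\|\Delta_t\|^2\le\nu$ almost surely. With probability at least $1-2e^{-L}$, every partial sum has norm at most $\sqrt{2\nu L}+2\mu L/3$.*

*(b) Let $X_t\in[0,1]$ be $\mathcal F_{t+1}$-measurable. With probability at least $1-e^{-L}$, for all $s$,*

$$\sum_{t\le s}\mathbf E_tX_t\le2\sum_{t\le s}X_t+2L.$$

*Proof.* Part (a) is the Bernstein form of Theorem 3.4 in [24]. For (b), $e^{-x}\le1-x/2$ on $[0,1]$, so $\exp\sum_{t\le s}(\mathbf E_tX_t/2-X_t)$ is a supermartingale. Ville's inequality gives the claim. ∎

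### B. Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The function

$$\Gamma(x,s)=s\varphi(x/s)+(F+GR)(s-1)$$

is a perspective function plus an affine term. It is therefore jointly convex on the convex set $\{(x,s):s\ge\pi(x)\}$. For $s'>s\ge\pi(x)$,

$$s'\varphi(x/s')-s\varphi(x/s)=(s'-s)\varphi(x/s')+s\big(\varphi(x/s')-\varphi(x/s)\big)\ge-(s'-s)\big(F+G\|x/s'\|\big).$$

Since $\|x/s'\|\le R$, the function $\Gamma$ is nondecreasing in $s$. Hence $\bar\varphi(x)=\min_s\Gamma(x,s)$, which is convex.

On $\mathbb K$ we have $\pi=1$, so $\bar\varphi=\varphi$ there. In general,

$$\bar\varphi(x)-\varphi(x/\pi)=(\pi-1)\big(\varphi(x/\pi)+F+GR\big)\ge0.$$

The last claim follows from $\pi(x)\le\max\{1,\|x\|/r\}$. ∎

*Proof of Lemma 2.* Write $\mathbf E_{\mathbb B}$ and $\mathbf E_{\mathbb S}$ for uniform averages over the ball and the sphere. The weight $\chi(\xi)=1+\langle u,\xi\rangle$ is nonnegative on $\mathbb B^d$, and $\mathbf E_{\mathbb B}\chi=1$. The function $\varphi$ is locally Lipschitz, hence differentiable almost everywhere. By convexity,

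$$\varphi(\zeta)\ge\mathbf E_{\mathbb B}\big[\chi\,\big(\varphi+\langle\nabla\varphi,\zeta-\xi\rangle\big)\big].$$

The divergence theorem gives $\mathbf E_{\mathbb B}[\operatorname{div}\Phi]=d\,\mathbf E_{\mathbb S}\langle\Phi,\xi\rangle$ for Lipschitz vector fields $\Phi$. Take $\Phi=\varphi\chi\,(\zeta-\xi)$, for which

$$\operatorname{div}\Phi=\chi\langle\nabla\varphi,\zeta-\xi\rangle+\varphi\langle u,\zeta-\xi\rangle-d\varphi\chi.$$

This yields

$$\varphi(\zeta)\ge d\,\mathbf E_{\mathbb S}\big[\varphi\chi\,(\langle\zeta,\xi\rangle-1)\big]+\mathbf E_{\mathbb B}\big[\varphi\,\big((d+1)\chi-\langle u,\zeta-\xi\rangle\big)\big].$$

By direct substitution, $\omega=2d\chi(\langle\zeta,\xi\rangle-1)$ on the sphere, and $\omega=2\big((d+1)\chi-\langle u,\zeta-\xi\rangle\big)$ inside the ball. So the right side equals $\mathbf E[\varphi\omega]$. ∎

### C. Proof of Lemma 3

**(a)** Suppose $N\succeq dI$. The smallest singular value of $QN$ is at least $(1-\frac1{2d})d=d-\frac12$. Since $\|Px\|=\|QNx\|$ for all $x$, we get $P+\frac12I\succeq dI$. Whenever a query is made, $\|a\|<\beta/(4d)$, so $\|z_t\|\le128d$. Therefore $\|v_t\|\le1+(128d+1)/d\le130$.

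**(b)** Put $\rho=128d$, and abbreviate $\hat a_t=\hat a(\xi_t)$, $\hat H_t=\hat H(\xi_t)$, and $\hat b_t=\hat b(\xi_t)$. One step changes $\|a\|$ and $\|H\|_*$ by at most $2d$, and $\sigma$ by at most $1$. So throughout an epoch, including its last step,

$$\|a\|\le\frac\beta{4d}+2d,\qquad\|H\|_*\le3\beta+2d,\qquad\sigma\le32\beta+1.\tag{6}$$

*Step 1: concentration within an epoch.* Define the $(d+1)\times(d+1)$ matrix

$$\Omega_t=\begin{pmatrix}\big(1-(1+\frac1{2d})\operatorname{tr}\hat H_t-\langle\hat a_t,z_t\rangle\big)/\rho&\ \hat a_t^\top\\ -(\hat H_tz_t+\hat b_t)/\rho&\ \hat H_t\end{pmatrix}.$$

Then $\omega(\xi_t;u,z-z_t)=(1,u^\top)\,\Omega_t\,(\rho,z^\top)^\top$ for all $u$ and $z$. Since $\|z_t\|\le\rho$, each of the four blocks has Frobenius norm at most $2d+\frac1{16}$. Hence $\|\Omega_t\|_F\le5d$.

Fix $t_0\le T$ and condition on an epoch starting at step $t_0$, an event in $\mathcal F_{t_0}$. All sums in Steps 1 and 2 run over an initial segment of this epoch. By Lemma 5(b) and (6), with probability at least $1-e^{-L}$,

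$$\sum\mathbf E_tY_t^2\le2(32\beta+1)+2L\le96\beta .$$

Let $\Delta_t=Y_t\Omega_t-\mathbf E_t[Y_t\Omega_t]$. Replace $\Delta_t$ by zero once the epoch has ended, or once the running sum of $\mathbf E_tY_t^2$ exceeds $96\beta$. Both conditions are $\mathcal F_t$-measurable. Lemma 5(a) then applies with $\mu=10d$ and $\nu=2400d^2\beta$.

Also, $\|\mathbf E_t[(Y_t-\ell_t(v_t))\Omega_t]\|_F\le5d/T$. So with probability at least $1-3e^{-L}$, on every initial segment,

$$\Big\|\sum\big(Y_t\Omega_t-\mathbf E_t[\ell_t(v_t)\Omega_t]\big)\Big\|_F\le70d\sqrt{\beta L}+7dL+5d\le82d\sqrt{\beta L}\le\frac{\beta}{256\sqrt2\,d}.\tag{7}$$

The last inequality uses $\beta=2^{30}d^4L$. By a union bound over $t_0$, (7) holds in all epochs with probability at least $1-3Te^{-L}$. The rest of the proof is deterministic on this event.

*Step 2: a lower bound for one epoch.* Let $y\in\mathbb B^d$ and $z=N(y-c)$. Apply Lemma 2 to $\varphi(\xi)=\ell_t(c+N^{-1}(z_t+\xi))$ and $\zeta=z-z_t$. For every $u\in\mathbb B^d$,

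$$\ell_t(y)\ge(1,u^\top)\,\mathbf E_t[\ell_t(v_t)\Omega_t]\,(\rho,z^\top)^\top .$$

Sum over $t$, apply (7), and maximize over $u$. This gives

$$\sum\big(\ell_t(y)-Y_t\big)\ge-\Big(1+\frac1{2d}\Big)\operatorname{tr}H+\langle a,z\rangle-\sum\langle Y_t\hat a_t,z_t\rangle+\|Hz-b\|-\frac{\beta(\rho+\|z\|)}{256d}.$$

We bound the terms on the right. By the definition of $z_t$ and (6),

$$-\sum\langle Y_t\hat a_t,z_t\rangle=\frac{256d^2}\beta\Big(\|a\|^2-\sum Y_t^2\|\hat a_t\|^2\Big)\ge\frac{256d^2}\beta\|a\|^2-\frac\beta2 .$$

Again by (6), $(1+\frac1{2d})\operatorname{tr}H\le5\beta$ and $\|a\|+\frac{\beta}{256d}\le\frac\beta{2d}$. Finally, $\frac{\beta\rho}{256d}=\frac\beta2$. Therefore

$$\sum\big(\ell_t(y)-Y_t\big)\ge\frac{256d^2}\beta\|a\|^2-6\beta-\frac\beta{2d}\|z\|+\|Hz-b\|.\tag{8}$$

*Step 3: the invariant.* Call a completed epoch type 1 if $\|a\|\ge\beta/(4d)$ at its end. Otherwise call it type 2 if $\|H\|_*\ge3\beta$, and type 3 in the remaining case. Let $k_1,k_2,k_3$ count the types among the first $k$ epochs.

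We claim that after $k$ epochs, with the sum taken over all their steps,

$$\sum\big(\ell_t(y)-Y_t\big)\ge\beta\|N(y-c)\|-\beta(d+7k-16k_1)\qquad\text{for all }y\in\mathbb B^d.\tag{9}$$

For $k=0$ this holds because $N=dI$ and $c=0$. For the induction step, add (8) to (9), and let $N^+,c^+$ denote the updated values. Since $\|Hz-b\|=\big\||H|z-Ub\big\|$, the triangle inequality gives

$$\Big(1-\frac1{2d}\Big)\beta\|z\|+\|Hz-b\|\ge\beta\|Qz-Ub/\beta\|=\beta\|P(y-\tilde c)\|.$$

The point $c^+$ is the projection of $\tilde c$ onto $\mathbb B^d$ in the norm $\|P\cdot\|$, and $\|y-c^+\|\le2$. Hence

$$\|P(y-\tilde c)\|\ge\|P(y-c^+)\|\ge\|N^+(y-c^+)\|-1 .$$

So each epoch costs at most $7\beta$. In an epoch of type 1, the first term of (8) is at least $16\beta$. This proves (9).

*Step 4: counting epochs.* By Bernoulli's inequality,

$$\frac{\det N^+}{\det N}\ge\det Q\ge\Big(1-\frac1{2d}\Big)^d\det\Big(I+\frac{|H|}\beta\Big)\ge\frac12\Big(1+\frac{\|H\|_*}\beta\Big).$$

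So an epoch of type 2 at least doubles $\det N$, and any other epoch at most halves it.

Next, average (9) over $y=e$ and $y=-e$, where $e$ is a unit vector. The left side is at most $2T$, and $k\le T$. Hence $\|N\|\le d+9T\le10dT$. Comparing $\det N$ with its initial value $d^d$ gives

$$k_2\le k_1+k_3+d\log_2(10T).$$

It follows that $7k-16k_1\le14k_3+7d\log_2(10T)$. Moreover, $32\beta k_3\le\sum_{t\le s}Y_t^2$.

By (8), the unfinished epoch costs at most another $6\beta$, because its term $-\frac\beta{2d}\|z\|$ is absorbed by the cone in (9). Altogether,

$$\sum_{t\le s}\big(Y_t-\ell_t(y)\big)\le\beta\big(d+6+7d\log_2(10T)\big)+\frac{14}{32}\sum_{t\le s}Y_t^2,$$

which implies (3). ∎

### D. Proofs of Theorem 1 and Corollaries 1 and 2

*Step 1: aggregation.* During averaging, every entry remains a convex combination of numbers bounded by $n\bar F$. After $D-n\iota$ rounds, Lemma 4 puts each entry of the product of the mixing matrices within $1/(nT)$ of $1/n$. Every entry held by a learner is then within $n\bar F/T$ of the corresponding true sum. Taking maxima preserves both properties.

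By Assumption 1, each window of $\iota$ rounds passes the maximum to at least one new learner, until all have it. So the learners agree, and

$$|\hat\phi_t|\le\tfrac12,\qquad0\le\hat h_t\le\tfrac12,\qquad|\hat\phi_t-\phi_t(\bar Rv_t)|\le\tfrac1{2T},\qquad|\hat h_t-h_t(\bar Rv_t)|\le\tfrac1{2T}.\tag{10}$$

By Lemma 1,

$$f_t(x_t)\le M\phi_t(\bar Rv_t),\qquad\|[g_t(x_t)]_+\|\le Mh_t(\bar Rv_t).\tag{11}$$

*Step 2: the good event.* Let $\mathcal F_t$ be generated by the adversary's randomness and $\xi_1,\dots,\xi_{t-1}$. The functions, the stage index, and the state of the copy used in round $t$ are $\mathcal F_t$-measurable. The values $\hat\phi_t$ and $\hat h_t$ are $\mathcal F_{t+1}$-measurable.

A *run* is the set of rounds served by one copy between two restarts. In a run of stage $j$, take

$$\ell_t(v)=\eta_j\big(\phi_t(\bar Rv)+2^jh_t(\bar Rv)\big),\qquad Y_t=\eta_j(\hat\phi_t+2^j\hat h_t),$$

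and extend both by zero after the run ends. Since $\eta_j2^j\le1$, the hypotheses of Lemma 3(b) hold along the thread, by (10).

Condition on a run starting in a given round, and take a union bound over the $T$ rounds. Then (3) holds on every initial segment of every run, with probability at least $1-3T^2e^{-L}\ge1-\delta$. We work on this event.

*Step 3: one thread.* Fix $s$, a comparator $\boldsymbol y_s$ as in the theorem, and a thread. Consider only the rounds up to $s$. Let $y_t^\circ$ be the first comparator point in the block containing $t$, and put

$$e_t=\sum_i\|y^\circ_{i,t}-y_{i,t}\|.$$

Each $e_t$ is at most the path length within its block, and the thread has at most $\tau$ rounds per block. So the sum of $e_t$ over the thread is at most $\tau\bar V$. Since $M\ge\sqrt mG$ and $g_t(y_t)\le0$,

$$\phi_t(y_t^\circ)\le\phi_t(y_t)+e_t,\qquad h_t(y_t^\circ)\le e_t .$$

The point $y_t^\circ$ is constant on a run, and $y^\circ_t/\bar R\in\mathbb B^p$. Apply (3) to this point and divide by $\eta_j$. We use $1/\eta_j\le1/\eta+2^j$ and

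$$\frac{Y_t^2}{2\eta_j}\le\eta_j\hat\phi_t^2+\eta_j4^j\hat h_t^2\le\frac\eta4+\frac{2^j\hat h_t}2 .$$

For each run of stage $j$, this gives

$$\sum\big(\hat\phi_t-\phi_t(y_t)\big)\le\frac A\eta+\sum\Big(\frac\eta4+e_t\Big)+2^j\Big(A+\sum e_t-\frac12\sum\hat h_t\Big).\tag{12}$$

Suppose that these rounds complete the stages $0,\dots,J-1$. Let $Z_j$ be the sum of $\hat h_t$ over stage $j$. Then $Z_j\ge6B$ for $j<J$, and $0\le Z_j\le6B+\frac12$ for all $j\le J$.

Each stage contains at most $S$ runs, and there are at most $S+J$ runs in total. Sum (12) over all runs, and recall that $B=SA+\tau\bar V$ and $\eta=\sqrt{SA/K}$. We obtain

$$\sum_{\text{thread}}\big(\hat\phi_t-\phi_t(y_t)\big)\le(J+2)\sqrt{SAK}+B+\sum_{j=0}^J2^j\Big(B-\frac{Z_j}2\Big).$$

The last sum is at most $2^JB-2B(2^J-1)=2B-2^JB$. Therefore

$$\sum_{\text{thread}}\big(\hat\phi_t-\phi_t(y_t)\big)\le(J+2)\sqrt{SAK}+3B-2^JB.\tag{13}$$

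*Step 4: the number of stages.* If $J\ge1$, then $6BJ\le K/2$, so $J\le K$ and $1\le SA\le B\le K$. The left side of (13) is at least $-K$. Hence

$$2^JB\le K+(K+2)K+3B,$$

which gives $2^J\le4K^2+3\le7T^2$. So $J\le J_T$ in all cases.

Summing (13) over the $D$ threads and using (10) and (11) gives (4). In each thread, $\sum\hat h_t\le(J_T+1)(6B+\frac12)$. Summing over the threads and using (10) and (11) again gives (5). ∎

*Proof of the corollaries.* We have $A=\mathcal O(\Lambda^2)$ and $D,J_T=\mathcal O(\Lambda)$. Also $DK\le T+D$ and $D\tau\le T/S+2D$. So (4) and (5) are, respectively,

$$\mathcal O\big(\Lambda^{5/2}\sqrt{ST}+\Lambda^3S+(T/S+\Lambda)\bar V\big)\qquad\text{and}\qquad\mathcal O\big(\Lambda^4S+\Lambda(T/S+\Lambda)\bar V\big).$$

This proves Corollary 2.

For $S=1$ and $\bar V=0$, the term $\Lambda^3$ can be dropped. Indeed, the regret is always $\mathcal O(T)$, and $\min\{T,\Lambda^3\}\le\sqrt T\Lambda^{3/2}$.

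For unknown $T$, let period $k=0,1,\dots$ have length $2^k$ and confidence parameter $\delta/2^{k+1}$. Theorem 1 covers every initial segment of every period. The regret bounds form a geometric sum, and the violation bounds add up over $\mathcal O(\Lambda)$ periods. ∎

### E. Proof of Theorem 2

Fix $s$ and a feasible static comparator $y$. Write $\psi_{i,t}^*=\psi_{i,t}(\bar Rv_{i,t})$. On the ball of radius $130\bar R$, both $|\phi_{i,t}|$ and $\|\psi_{i,t}\|$ are at most $1/(2n)$.

*Step 1: the dual variables.* Fix a stage. Since $\tilde q_{i,t}\ge0$, the vectors $\epsilon_{i,t}=q_{i,t}-\tilde q_{i,t}$ have norm at most $1/(2n)$. Hence, throughout the stage,

$$\|q_{i,t}\|,\ \|\tilde q_{i,t}\|\le B'+\iota\le2B'.$$

Let $\bar q_t=\frac1n\sum_i\tilde q_{i,t}$. Unrolling the recursion within the stage gives

$$\tilde q_{i,t}=\sum_{t'<t}\sum_l[W_{t-1}\cdots W_{t'}]_{il}\,\epsilon_{l,t'}.$$

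By Lemma 4,

$$\|\tilde q_{i,t}-\bar q_t\|\le\frac12\sum_{k\ge1}\lambda^{\lceil k/\iota\rceil-2}=\frac{\iota}{2\lambda(1-\lambda)}\le C .$$

Since $\bar q_t\ge0$ and $g_t(y)\le0$, it follows that

$$\sum_i\tilde q_{i,t}^\top\psi_{i,t}(y_i)\le C/2.\tag{14}$$

Let $\Theta=\sum_i\|q_{i,t}\|^2$, evaluated at the last round $t\le s$ of the stage. We have

$$\|q_{i,t}\|^2\le\|\tilde q_{i,t}\|^2+2\tilde q_{i,t}^\top\psi^*_{i,t}+\frac1{4n^2},$$

and doubly stochastic mixing does not increase the sum of squared norms. Therefore

$$\sum_t\sum_i\tilde q_{i,t}^\top\psi^*_{i,t}\ge\frac\Theta2-\frac T8.\tag{15}$$

If the stage is complete, then $\|\bar q_{t^*}\|\ge B'-C-1/(2n)$. The network average moves by at most $1/(2n)$ per round. Its final norm is thus at least $B'-C-2\iota\ge B'/2$, so $\Theta\ge B'^2/4$.

*Step 2: regret in a stage.* Let $\mathcal F_t$ be generated by the adversary's randomness and all draws made before round $t$. Each $\ell_{i,t}$ is convex and $\mathcal F_t$-measurable. It is bounded by $3\eta'/(2n)\le1$ on $130\,\mathbb B^{p_i}$.

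By a union bound over learners and starting rounds, (3) holds for all learners and all stages with probability at least $1-3nT^2e^{-L}=1-\delta$. Since $A_{p_i}\le A$ and $\eta'^2T\le A$, in each stage

$$\sum_t\sum_i\big(\ell_{i,t}(v_{i,t})-\ell_{i,t}(y_i/\bar R)\big)\le nA+\tfrac98\eta'^2T\le3nA.$$

Let $\mathcal R_j$ be the sum of $\phi_{i,t}(\bar Rv_{i,t})-\phi_{i,t}(y_i)$ over all $i$ and over the rounds of stage $j$. Dividing by $\eta'$ and using (14) and (15) gives

$$2^{-j}\mathcal R_j\le\frac{3nA}{\eta'}+\frac{CT}{B'}-\frac\Theta{2B'}\le\frac{B'}{24}-\frac\Theta{2B'} .$$

So $\mathcal R_j\le2^jB'/24$ for every stage, and $\mathcal R_j\le-2^jB'/12$ for every complete stage.

*Step 3: summing over stages.* If $J$ stages are complete, then

$$-T\le\sum_{j\le J}\mathcal R_j\le\frac{B'}{24}(2-2^J).$$

Together with Lemma 1, this gives the regret bound. Since $B'\ge24$, it also gives $2^J\le T+2$.

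For the violation, note that $q_{i,t}\ge\tilde q_{i,t}+\psi^*_{i,t}$ and that mixing preserves sums. So the sum of $\psi^*_{i,t}$ over all learners and one stage is at most the final value of $\sum_iq_{i,t}$, componentwise. That vector has norm at most $2nB'$. By Lemma 1, $g_{i,t}(x_{i,t})\le M\psi^*_{i,t}$. Adding over at most $J+1$ stages gives the violation bound.

Finally, $B'=\mathcal O(\sqrt T\Lambda+\Lambda^2)$ and both quantities are always $\mathcal O(T)$, which gives the stated rates. ∎

### F. Proof of Theorem 3

*Step 1: geometry.* Let $\varepsilon=(\log T/\log\log T)^{-2/(p+1)}$. Take a maximal $2\sqrt\varepsilon$-separated subset of $\mathbb S^p$. By a volume argument, it has at least $c_p\varepsilon^{-(p-1)/2}$ points, for some $c_p>0$. Distinct points of this set have inner product at most $1-2\varepsilon$.

Scale the set by each radius $1,1-\varepsilon,1-2\varepsilon,\dots$ that is at least $1/2$, and list the resulting points by nonincreasing radius. The list has at least $\frac12c_p\varepsilon^{-(p+1)/2}$ points. Keep the first

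$$k=\Big\lfloor\frac{\min\{c,c_p\}}2\cdot\frac{\log T}{\log\log T}\Big\rfloor$$

of them, and write them as $y^j=r_ju_j$ with $\|u_j\|=1$. By construction, $\langle u_j,y^{j'}\rangle\le r_j-\varepsilon$ whenever $j'>j$.

Define $\varphi(s)=0$ for $s\le0$, $\varphi(s)=s^2/\varepsilon$ for $0\le s\le\varepsilon/2$, and $\varphi(s)=s-\varepsilon/4$ for $s\ge\varepsilon/2$. This function is convex, differentiable, and $1$-Lipschitz, and $\varphi(s)\ge s-\varepsilon/4$ everywhere. Put

$$g^j(x)=\varphi\big(\langle u_j,x\rangle-r_j+\varepsilon\big).$$

Then $0\le g^j\le1$ on $\mathbb B^p$, and $g^j$ vanishes at the origin and at every $y^{j'}$ with $j'>j$.

*Step 2: the instance.* Let $q=\lceil16/\varepsilon\rceil$. The instance has phases $j=1,\dots,k$ of lengths $T_j=\lceil T^{1-c}\rceil q^j$. For large $T$ we have $q\le\log T$, so

$$\sum_jT_j\le4T^{1-c}q^k\le4T^{1-c/2}\le T.$$

In phase $j$ the loss is $f_t(x)=-\langle u_j,x\rangle$. The constraint is $g^j$ in a single round $t_j$ of the phase, and zero in its other rounds. The rounds $t_j$ are chosen independently and uniformly. After phase $k$ all functions are zero.

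*Step 3: violation in phase $j$.* Consider a modified instance that is unchanged before phase $j$. In phase $j$ it has the same losses and zero constraints, and afterwards all its functions are zero. The point $y^j$ is feasible in every round of the modified instance.

Let $x_t'$ be the algorithm's decisions on this instance, with the same internal randomness. Each round before phase $j$ contributes at least $-2$ to the regret. The regret hypothesis therefore gives

$$\sum_{t\in\text{phase }j}\mathbf E\big[r_j-\langle u_j,x_t'\rangle\big]\le T^{1-c}+2\sum_{j'<j}T_{j'}\le\frac{4T_j}q\le\frac{\varepsilon T_j}4 .$$

The two instances are identical before round $t_j$, so $x_{t_j}=x'_{t_j}$. Also, $t_j$ is uniform on the phase and independent of $(x'_t)$. Hence $\mathbf E\langle u_j,x_{t_j}\rangle\ge r_j-\varepsilon/4$, and so $\mathbf E\,g^j(x_{t_j})\ge\varepsilon/2$.

All constraint values are nonnegative, so the expected violation is at least $k\varepsilon/2$. This is of order $(\log T/\log\log T)^{(p-1)/(p+1)}$. Some fixed choice of $t_1,\dots,t_k$ attains at least this average. ∎
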